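\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{The McKay correspondence for varieties\\ with canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Step}[1]{\paragraph{\sc Step #1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{pf}{\paragraph{Proof}}{\qed\par\medskip}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Oh}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}
\newcommand{\sI}{\mathcal I}
\newcommand{\sK}{\mathcal K}
\newcommand{\sP}{\mathcal P}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sR}{\mathcal R}
\newcommand{\sT}{\mathcal T}
\newcommand{\sV}{\mathcal V}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\Yt}{\widetilde Y}
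\newcommand{\Xo}{X^{\circ}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\iso}{\cong}
\newcommand{\tensor}{\otimes}
\newcommand{\Ltensor}{\otimes^{\mathbf L}}
\newcommand{\R}{\mathbf R}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Dqc}{\operatorname{D}_{\mathrm{qc}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sHom}{\operatorname{\mathcal H\mathit{om}}}
\newcommand{\sEnd}{\operatorname{\mathcal E\mathit{nd}}}
\newcommand{\sExt}{\operatorname{\mathcal E\mathit{xt}}}
\newcommand{\GHilb}{\operatorname{\hbox{$G$}-Hilb}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\lra}{\longrightarrow}

\begin{document}
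\maketitle

\begin{abstract}
We remove the hypothesis of nonsingularity from the theorem of Bridgeland,
King and Reid. Let a finite group $G$ act on a threefold $M$ with canonical
singularities, so that $\om_M$ has local invariant generators. We prove that
the main component $Y$ of $\GHilb M$ is normal and crepant over $M/G$, and
that the derived category of $G$-sheaves on $M$ is a Verdier quotient of
that of $Y$. Adjoining one Cohen--Macaulay $G$-sheaf to the representations
of $G$ turns this into an equivalence. Crepancy of the normalisation and the
quotient property for unbounded derived categories hold in every dimension,
under the usual bound on the fibre product.
\end{abstract}

%=======================================================================
\section{Introduction}
%=======================================================================

For a finite subgroup $G\subset\SL(2,\C)$, the McKay correspondence can be
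stated as a derived equivalence between sheaves on the minimal resolution of
$\C^2/G$ and $G$-sheaves on $\C^2$ (Gonzalez-Sprinberg and Verdier
\cite{GV}, Kapranov and Vasserot \cite{KV}). Bridgeland, King and Reid
\cite{BKR} extended this to a finite group acting on a nonsingular $n$-fold
$M$ with $\om_M$ locally trivial as a $G$-sheaf. If the main component $Y$
of $\GHilb M$ satisfies $\dim Y\times_{M/G}Y\le n+1$, as it does for
$n\le3$, they show that $Y$ is a crepant resolution of $M/G$ and that the
universal cluster defines a derived equivalence.

Their argument has been carried over to moduli of $G$-constellations by Craw
and Ishii \cite{CI}, to noncommutative crepant resolutions by Van den Bergh
\cite{VdB2}, and to smooth stacks by Chen and Tseng \cite{CT}. In each case
one starts from a category of finite global dimension. This is what makes
Serre duality available, and what provides the bounded complex to which the
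intersection theorem is applied. For birational geometry, on the other hand,
the natural class is that of varieties with canonical Gorenstein
singularities, which is closed under both the quotients and the crepant
modifications in question. The aim of this paper is to prove the
correspondence for that class.

Some singular cases can be extracted from the literature. For surfaces one
can use Artin and Verdier \cite{AV} together with Van den Bergh \cite{VdB1}.
When $M/G$ is a compound Du Val singularity, the theory of Wemyss \cite{We}
applies; compare also Chen's extension \cite{Ch} of the flop equivalence to
terminal Gorenstein threefolds. In all of these the fibres are curves. If
the threefold $M/G$ has a noncommutative crepant resolution, one can reduce
to \cite{VdB2} by the completion theorem of Iyama and Wemyss \cite{IW}; the
resulting maps of moduli spaces are studied by Craw, Ito and Karmazyn
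\cite{CIK}. In general, however, $M/G$ has no crepant resolution of either
kind, and $Y$ has two dimensional fibres.

\medskip

We now state the results. Let $M$ be a normal Gorenstein quasiprojective
complex variety of dimension $n$. Let $G\subset\Aut(M)$ be a finite group
such that $M$ is covered by invariant open sets on which $\om_M$ has an
invariant generator. Write $\pi\colon M\to X=M/G$ for the quotient. Let
$Y\subset\GHilb M$ be the closure of the set of free orbits, with its reduced
structure, and let $\Yt$ be its normalisation. We write $\tau$ for the
projective birational morphism from either of these to $X$. The universal
cluster $\sZ\subset\Yt\times M$, with projections $p$ and $q$, defines a
functor
\[
 \Phi=\R q_*\circ p^*\colon\Dqc(\Yt)\lra\Dqc^G(M)
\]
between unbounded derived categories of quasicoherent sheaves. It has a left
adjoint $\Psi$, and restricts to a functor $\D(\Yt)\to\D^G(M)$ between
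bounded derived categories of coherent sheaves.

\begin{thm}\label{main}
Suppose that\/ $\dim Y\times_XY\le n+1$. Then $K_{\Yt}\le\tau^*K_X$. If $M$
has canonical singularities, then $\Yt\to X$ is crepant and\/ $\Psi$ is fully
faithful, so that\/ $\Phi$ identifies $\Dqc^G(M)$ with the Verdier quotient\/
$\Dqc(\Yt)/\Ker\Phi$.
\end{thm}

For nonsingular $M$ the proof shows at once that $Y=\Yt$ is nonsingular and
that $\Phi$ is an equivalence (Section~\ref{nonsing}). So it contains a proof
of \cite[Theorem~1.1]{BKR}, one that does not use the intersection theorem.

If the fibres of $\tau$ have dimension at most two, the bound on the fibre
product holds, and we can describe all of $\D(Y)$ in terms of $M$.

\begin{thm}\label{two}
Suppose that $M$ has canonical singularities and that $n\le3$, or more
generally that the fibres of $\tau$ have dimension $\le2$. Then $Y$ is normal
and crepant over $X$. There is a maximal Cohen--Macaulay $G$-sheaf $N$ on $M$
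and an equivalence
\[
 \D(Y)\iso\D(\B),\quad\text{where }
 \B=\bigl[\pi_*\sEnd_M\bigl((\Oh_M\tensor\C[G])\oplus N\bigr)\bigr]^G,
\]
with the bounded derived category of coherent right $\B$-modules. The functor
$\Phi$ induces an equivalence $\D(Y)/\Ker\Phi\iso\D^G(M)$, and is itself an
equivalence if and only if $N$ is locally free.
\end{thm}

For any $M$ with canonical singularities, this applies over the complement
of a closed subset of codimension $\ge4$ in $X$. For threefolds, one can tell
from the clusters whether $N$ is needed.

\begin{cor}\label{crit}
Let $M$ be a threefold with canonical singularities. Then $\Phi$ is an
equivalence if and only if, on each surface in $Y$ contracted to a point of
$X$, the general cluster has finite homological dimension on $M$.
\end{cor}

The proofs use the group only through the fact that $\sEnd_X(\pi_*\Oh_M)$ is
Cohen--Macaulay. They therefore apply to the modifying modules of Iyama and
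Wemyss \cite{IW}, and give the following singular form of Van den Bergh's
theorem.

\begin{cor}\label{mma}
Let $X=\Spec S$ be a threefold with canonical Gorenstein singularities, and
$E$ a maximal modifying $S$-module having $S$ as a summand. Then the blowup
$Y$ of $E$ is a normal crepant partial resolution of $X$, and\/
$\D(Y)\iso\D(\End_SE)$.
\end{cor}

The method is as follows. Duality on $M$ gives a morphism $\nu$ from the
kernel of $\Psi\circ\Phi$ to a shift of its dual. When $M$ is singular, these
complexes can be unbounded in opposite directions, and $\nu$ need not be an
isomorphism. The dimension bound still forces $\nu$ to factor through the
structure sheaf of the diagonal, and crepancy, normality and full
faithfulness all follow from this factorisation. The construction of $N$
adapts the method of Toda and Uehara \cite{TU} for producing tilting
generators.

The examples of Section~\ref{examples} show that crepancy fails if either
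the dimension bound or the assumption of canonical singularities is dropped.
They also show that $\Phi$ need not be an equivalence, nor $\GHilb M$
irreducible, even for an ordinary double point. Two questions are left open
when $\tau$ has fibres of dimension $\ge3$ in Theorem~\ref{main}: whether $Y$
is normal, and whether the quotient statement holds for bounded categories.

%=======================================================================
\section{Modifying sheaves and their blowups}
%=======================================================================

This section recalls some standard facts, and restates the problem in terms
of a sheaf of algebras on $X$. Varieties are quasiprojective over $\C$. We
write $\D^-$ for the derived category of bounded above complexes with
coherent cohomology, and $\D^{\le i}$ for the objects with no cohomology in
degree $>i$. Maximal Cohen--Macaulay is abbreviated to MCM.

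\subsection{Canonical singularities and depth}\label{facts}

A normal variety with Cartier canonical divisor has canonical singularities
if and only if it has rational singularities, and it is then Cohen--Macaulay
(Elkik's theorem; see \cite[Theorem~5.22 and Corollary~5.24]{KM}). Let $X$ be
such a variety, and $\tau\colon W\to X$ a crepant projective birational
morphism with $W$ normal. Then $W$ also has canonical Gorenstein
singularities. Hence $\R\tau_*\Oh_W=\Oh_X$ and $\tau^!\Oh_X=\Oh_W$, and for a
vector bundle $V$ on $W$, Grothendieck duality reads
\begin{equation}\label{GD}
 \R\tau_*(V^\vee)\iso\R\sHom_X(\R\tau_*V,\Oh_X).
\end{equation}

We also use the basic property of depth. If $F$ is a coherent sheaf on a
Noetherian scheme $T$, and $\depth\Oh_{T,z}\ge d$ at every scheme theoretic
point $z\in\Supp F$, then
\begin{equation}\label{grade}
 \sExt^i_T(F,\Oh_T)=0\quad\text{for }i<d.
\end{equation}

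\subsection{Modifying generators}

Let $X$ be a normal Gorenstein variety of dimension $n$. Following \cite{IW},
we call a reflexive sheaf $\sE=\Oh_X\oplus\sE'$ a {\em modifying generator}
if $\A=\sEnd_X(\sE)$ is MCM. Write $e\in\A$ for the projection onto $\Oh_X$,
so that $\sE=\A e$. Let $\Xo$ be the open set on which $X$ is nonsingular and
$\sE$ is locally free. Its complement has codimension $\ge2$.

The trace pairing on $\A$ is perfect over $\Xo$. Since $\A$ is MCM, and in
particular reflexive, it gives an isomorphism of bimodules
\begin{equation}\label{sym}
 \A\iso\sHom_X(\A,\Oh_X)=\R\sHom_X(\A,\Oh_X).
\end{equation}

\subsection{The blowup and the two functors}\label{functors}

Let $r$ be the rank of $\sE$. The {\em blowup} $\tau\colon Y\to X$ of $\sE$
is the closure of $\Xo$ in the Grassmannian of rank $r$ locally free
quotients of $\sE$. The universal quotient bundle $\sR$ is $\tau^*\sE$ modulo
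torsion. It therefore carries a left action of $\A$, and $e\sR=\Oh_Y$. We
keep the names $\sR$ and $\tau$ on the normalisation $\Yt$ and on its open
subsets, and identify $\Xo$ with its inverse image.

Define functors between $\Dqc(\Yt)$ and the derived category $\Dqc(\A)$ of
left $\A$-modules by
\[
 \Phi(F)=\R\tau_*(\sR\tensor F),\qquad
 \Psi(N)=\sR^\vee\Ltensor_{\tau^{-1}\A}\tau^{-1}N.
\]
Then $\Psi$ is left adjoint to $\Phi$, both commute with direct sums, and
$\Psi(\A)=\sR^\vee$. Since $\A$ generates its derived category over any
affine open set, $\Psi$ is fully faithful provided that the unit
\begin{equation}\label{unit}
 \A\lra\Phi\Psi(\A)=\R\tau_*\sEnd(\sR)
\end{equation}
is an isomorphism. This condition is local on $X$. An exact functor with a
fully faithful left adjoint induces an equivalence from the Verdier quotient
by its kernel.

\subsection{$G$-sheaves}

\begin{lemma}
In the situation of the introduction, $X$ is normal and Gorenstein, and is
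canonical if $M$ is. The sheaf\/ $\sE=\pi_*\Oh_M$ is a modifying generator,
with $\A=\pi_*\Oh_M\rtimes G$, and its blowup is the main component of\/
$\GHilb M$.
\end{lemma}

\begin{pf}
An element $g\ne1$ fixing a divisor pointwise would act as a reflection at
its general point, hence nontrivially on the fibre of $\om_M$. So $G$ acts
freely in codimension one, and an invariant generator of $\om_M$ descends to
a generator of $\om_X$. The sheaf $\sE$ is MCM and has $\Oh_X$ as a summand,
so the normal variety $X$ is Cohen--Macaulay, hence Gorenstein. Rational
singularities pass to finite quotients \cite[Proposition~5.13]{KM}. The map
$\pi_*\Oh_M\rtimes G\to\sEnd_X(\sE)$ is a map of reflexive sheaves that is
bijective in codimension one. It is therefore an isomorphism, and $\A$ is
MCM.

Finally, the relative Hilbert scheme of $|G|$ points of $M$ over $X$ is
closed both in the Hilbert scheme of $M$ and in the Grassmannian of quotients
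of $\sE$. The two varieties in question are both the closure of the free
orbits in it.
\end{pf}

This description of the main component is well known; compare Yasuda
\cite{Ya}. The functor $\pi_*$ identifies $G$-sheaves with $\A$-modules, and
locally free $G$-sheaves with locally projective modules. Also
$\sR=p_*\Oh_\sZ$, so the two definitions of $\Phi$ agree. We prove
Theorems~\ref{main} and~\ref{two} for an arbitrary modifying generator, with
the hypothesis of canonical singularities imposed on $X$, and with
$\B=\sEnd_\A(\A\oplus N)$.

%=======================================================================
\section{The duality map}\label{duality}
%=======================================================================

In this section $X=\Spec S$ is affine, $\om_X$ is trivial and $A=H^0(\A)$.
For a $\C$-scheme $T$ put $A_T=\Oh_T\tensor_\C A$, and define $S_T$
similarly. Note that these tensor products are over $\C$.

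\subsection{Two complexes}\label{complexes}

Let $W\subset\Yt$ be an open set containing $\Xo$. Call an $A_W$-module {\em
induced}\/ if it has the form $V\tensor_\C A$ with $V$ a vector bundle on
$W$. As $W$ is quasiprojective, every coherent $A_W$-module is a quotient of
an induced one. Choose a left resolution $U$ of $\sR$ by induced left
modules, and put
\[
 U^*=\sHom_{A_W}(U,A_W).
\]
This is a complex of induced right modules in degrees $\ge0$.

\begin{lemma}\label{dual}
The only cohomology sheaf of\/ $U^*$ is $H^n(U^*)\iso\sR^\vee$.
\end{lemma}

\begin{pf}
By~(\ref{sym}) and adjunction,
\[
 \R\sHom_{A_W}(\sR,A_W)\iso\R\sHom_{S_W}(\sR,S_W),
\]
where $A$ acts on the right-hand side through its action on $\sR$. An
$S_W$-module is a sheaf on $W\times X$, and in these terms $\sR$ is
$\gamma_*\sR$, where $\gamma\colon W\to W\times X$ is the graph of $\tau$.
The projection $f\colon W\times X\to W$ has $f^!\Oh_W=\Oh_{W\times X}[n]$,
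because $X$ is Gorenstein with trivial canonical sheaf. Since $f\gamma$ is
the identity, $\gamma^!\Oh_{W\times X}=\Oh_W[-n]$. Thus the right-hand side
is $\sR^\vee[-n]$.
\end{pf}

Resolving the subcomplex of $U^*[n]$ obtained by truncating in degree $0$, we
get a left resolution $U'$ of $\sR^\vee$ by induced right modules, together
with a quasi-isomorphism of complexes
\begin{equation}\label{chain}
 U'\lra U^*[n].
\end{equation}
For a bounded complex $N$ of $A$-modules, put $\Theta(N)=U^*[n]\tensor_AN$,
the tensor product being taken term by term. The terms of $U^*$ are flat over
$A$ and $N$ is bounded, so $\Theta$ respects quasi-isomorphisms. On $W$ we
also have $\Psi(N)=U'\tensor_AN$. Hence~(\ref{chain}) defines a natural
transformation
\[
 \nu_N\colon\Psi(N)\lra\Theta(N)
\]
of exact functors on the bounded derived category of $A$-modules. It is an
isomorphism for $N=A$, and therefore for every perfect $N$. It need not be an
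isomorphism in general, since $U^*$ is unbounded on the right.

\subsection{Kernels}\label{kernels}

Let $W'$ be either $W$ or $Y$. Put $T=W\times W'$, with projections $\pi_1$
and $\pi_2$, and let $\Gamma\subset T$ be the graph of the natural map
$W\to W'$. The bundles $\sR_i=\pi_i^*\sR$ are left $A_T$-modules. Define
\[
 \sQ=\sR_1^\vee\Ltensor_{A_T}\sR_2,\qquad
 \sQ'=\sR_2^\vee\Ltensor_{A_T}\sR_1,
\]
\[
 \sP=\R\sHom_{A_T}(\sR_1,\sR_2)[n]=\R\sHom_T(\sQ',\Oh_T)[n].
\]
The objects $\sQ$ and $\sP$ are represented by the complexes of vector
bundles $\pi_1^*U'\tensor_{A_T}\sR_2$ and $\pi_1^*U^*[n]\tensor_{A_T}\sR_2$.
So~(\ref{chain}) gives a morphism
\[
 \nu\colon\sQ\lra\sP.
\]
The evaluation pairing gives a morphism $\ep\colon\sQ\to\Oh_\Gamma$. When
$W=W'=\Yt$, flat base change and the projection formula give
\begin{equation}\label{kernel}
 \Psi\Phi(F)=\R\pi_{1*}(\sQ\Ltensor\pi_2^*F),
\end{equation}
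and $\ep$ induces the counit $\ep_F\colon\Psi\Phi(F)\to F$.

\begin{lemma}\label{supp}
\begin{enumerate}
\item[(a)] The cohomology sheaves of $\sQ$ and $\sQ'$ are coherent sheaves on
the subscheme $W\times_XW'$, and vanish in positive degrees.
\item[(b)] Both $H^0(\sQ)$ and $H^0(\sQ')$ are the structure sheaf of\/
$W\times_YW'$.
\item[(c)] Over $\Xo\times\Xo$, the maps $\ep$ and $\nu$ are isomorphisms.
\end{enumerate}
\end{lemma}

\begin{pf}
Over a product of affine open sets, the cohomology sheaves are Tor groups
over $A$. The centre $S$ acts on these in the same way through either
argument. This proves (a).

For (b), write $\sR_2=A_Te/\sI$. Since
$\sR_1^\vee\tensor_{A_T}A_Te=(e\sR_1)^\vee=\Oh_T$, the sheaf $H^0(\sQ)$ is
the structure sheaf of the zero scheme of the composite
$\sI\to A_Te\to\sR_1$. The bundles $\sR_1$ and $\sR_2$ have the same rank, so
this is the scheme on which they agree as quotients of $A_Te$. That scheme is
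$W\times_YW'$. The argument for $\sQ'$ is symmetric.

Over $\Xo$, the algebra $\A$ is the endomorphism algebra of the vector bundle
$\sE$, and $\sE^\vee\Ltensor_\A\sE=\Oh$. Thus $\ep$ is an isomorphism. As
$\Xo\times\Xo$ is nonsingular, $\sR$ has finite projective dimension as an
$A_W$-module over each affine open subset of $\Xo$. There $U$, $U^*$ and $U'$
are homotopy equivalent to bounded complexes of projective modules.
So~(\ref{chain}) is a homotopy equivalence, and $\nu$ is an isomorphism.
\end{pf}

\subsection{Factorisation through the diagonal}

The next result takes the place of the intersection theorem.

\begin{prop}\label{factor}
Suppose that $W$ is Cohen--Macaulay, and that either
\begin{enumerate}
\item[(i)] $W'=W$ and $\dim Y\times_XY\le n+1$, or
\item[(ii)] $W'=Y$ and the fibres of $\tau$ have dimension $\le2$.
\end{enumerate}
Then $\nu=\eta\circ\ep$ for some $\eta\colon\Oh_\Gamma\to\sP$. Moreover, the
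sheaf\/ $\sExt^n_T(\Oh_\Gamma,\Oh_T)$ on $\Gamma\iso W$ has a global section
that generates it over $\Xo$.
\end{prop}

\begin{pf}
We first estimate depths. Let $z$ be a scheme theoretic point of $T$ and
$w=\pi_2(z)$. The map $\pi_2$ is flat, and its fibres $T_w$ are
Cohen--Macaulay of dimension $n$, so
\[
 \depth\Oh_{T,z}=\depth\Oh_{W',w}+\dim\Oh_{T_w,z}.
\]
Since $W'$ is a variety, the first term is at least $1$ unless $w$ is the
generic point. The only point of $W\times_XW'$ over the generic point of $W'$
is the generic point $\xi$ of $\Gamma$, where the depth is $n$. Since $W\to Y$
is quasifinite, a point of $W\times_YW'$ is closed in its fibre $T_w$. Hence
\begin{equation}\label{d1}
 \depth\Oh_{T,z}\ge n+1\quad\text{for }z\in W\times_YW',\ z\ne\xi.
\end{equation}
We also have
\begin{equation}\label{d2}
 \depth\Oh_{T,z}\ge n-1\quad\text{for }z\in W\times_XW'.
\end{equation}
In case (i) this holds because $T$ is Cohen--Macaulay and $W\times_XW'$ has
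codimension $\ge n-1$. In case (ii), $z$ lies in a closed subset of $T_w$ of
dimension $\le2$, so the depth at $z\ne\xi$ is at least $1+(n-2)$.

Complete $\ep$ to a triangle $C\to\sQ\to\Oh_\Gamma\to C[1]$. By
Lemma~\ref{supp}, $C$ lies in $\D^{\le0}$ and vanishes at $\xi$. To factor
$\nu$ it suffices to prove the vanishing of
\[
 \Hom(C,\sP)=\Hom(C\Ltensor\sQ',\Oh_T[n]).
\]
Put $F_j=H^{-j}(C\Ltensor\sQ')$ for $j\ge0$. Each $F_j$ is supported on
$W\times_XW'$ and vanishes at $\xi$. Away from $W\times_YW'$, both $C$ and
$\sQ'$ lie in $\D^{\le-1}$, so $F_0$ and $F_1$ are supported on
$W\times_YW'$. Apply~(\ref{grade}), using~(\ref{d1}) for $j\le1$
and~(\ref{d2}) for $j\ge2$. We find that
\[
 \sExt^i_T(F_j,\Oh_T)=0\quad\text{whenever }i+j\le n.
\]
These sheaves form the second page of a first quadrant spectral sequence
converging to the cohomology of $\R\sHom_T(C\Ltensor\sQ',\Oh_T)$. That
complex therefore has no cohomology in degrees $\le n$, which gives the
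vanishing.

For the last assertion, $\Oh_\Gamma\Ltensor\sQ'$ lies in $\D^{\le0}$, is
supported on $\Gamma$, and has $H^0=\Oh_\Gamma$. The depth is $\ge n$ along
$\Gamma$, so the same spectral sequence gives
\[
 H^0\bigl(\R\sHom_T(\Oh_\Gamma,\sP)\bigr)=\sExt^n_T(\Oh_\Gamma,\Oh_T).
\]
The morphism $\eta$ defines a global section of this sheaf. Over $\Xo$ it is
an isomorphism $\Oh_\Gamma\to\sP$ by Lemma~\ref{supp}(c), so the section is a
generator there.
\end{pf}

%=======================================================================
\section{Crepancy and full faithfulness}
%=======================================================================

Here we prove Theorem~\ref{main}, in four steps. By Section~\ref{functors}
the assertions are local on $X$, so we keep the notation of
Section~\ref{duality}. Let $\sigma$ be a generator of $\om_X$.

\Step1
Take $W=W'$ to be the nonsingular locus of $\Yt$. Then $\Gamma$ is the
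diagonal, and $\sExt^n_T(\Oh_\Gamma,\Oh_T)=\om_W^{-1}$.
Proposition~\ref{factor} provides a section $s$ of $\om_W^{-1}$ with no zeros
on $\Xo$. The function $\langle s,\sigma\rangle$ is a unit on $\Xo$, and
hence on the normal variety $X$. Thus $\tau^*\sigma$ is a unit times
$s^{-1}$, and does not vanish along any divisor of $\Yt$. This says that
$K_{\Yt}\le\tau^*K_X$.

From now on suppose that $X$ is canonical. Then $\tau^*\sigma$ has no poles
either, so it generates $\om_{\Yt}$, and $\Yt\to X$ is crepant. By
Section~\ref{facts}, $\Yt$ is Cohen--Macaulay and $\R\tau_*\Oh_{\Yt}=\Oh_X$.

\Step2
We may now apply Proposition~\ref{factor} again, with $W=W'=\Yt$. Let $F$ be
a bounded complex of vector bundles on $\Yt$, and apply the functor
$\R\pi_{1*}(-\tensor\pi_2^*F)$ to the equation $\nu=\eta\circ\ep$.

Compute this functor with a finite affine cover of the second factor. Let $N$
be the \v Cech complex of $\sR\tensor F$, a bounded complex of $A$-modules
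representing $\Phi(F)$. The complexes representing $\sQ$ and $\sP$ go to
$U'\tensor_AN$ and $U^*[n]\tensor_AN$, and $\nu$ goes to $\nu_N$. We conclude
that $\nu_{\Phi(F)}$ factors through the counit:
\begin{equation}\label{fac}
 \nu_{\Phi(F)}\colon\ \Psi\Phi(F)\xrightarrow{\ \ep_F\ }F
 \xrightarrow{\ \eta_F\ }\Theta\Phi(F).
\end{equation}

\Step3
Put $B=\Phi(\sR^\vee)=\R\Gamma(\Yt,\sEnd\sR)$. We claim that the unit
$A\to B$ splits in $\D(A)$. By~(\ref{sym}), composition with the trace
$A\to S$ gives a bijection
\[
 \Hom_{\D(A)}(N,A)\iso\Hom_{\D(S)}(N,S)
\]
for each $N\in\D(A)$. Let $B\to A$ correspond to the map
$B\to\R\Gamma(\Oh_{\Yt})=S$ induced by the trace of $\sEnd\sR$. The composite
$A\to B\to A$ corresponds to the trace of $A$, so it is the identity. Thus
$B=A\oplus B'$ for some $B'\in\D(A)$.

\Step4
Take $F=\sR^\vee=\Psi(A)$ in~(\ref{fac}). In terms of the decomposition of
$B$, write
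\[
 \ep_F=(1,\,b)\colon\Psi(A)\oplus\Psi(B')\to F,\qquad
 \eta_F=\binom{\eta_1}{\eta_2}\colon F\to\Theta(A)\oplus\Theta(B').
\]
The first entry of $\ep_F$ is $1$ by the triangle identity of the adjunction,
and $b$ is adjoint to the inclusion $B'\to B=\Phi(F)$. Since $\nu$ is a
natural transformation, $\nu_B$ is diagonal. Hence
\[
 \begin{pmatrix}\nu_A&0\\0&\nu_{B'}\end{pmatrix}
 =\begin{pmatrix}\eta_1&\eta_1b\\ \eta_2&\eta_2b\end{pmatrix}.
\]
Now $\eta_1=\nu_A$ is an isomorphism, so $b=0$. The inclusion of the summand
$B'$ is therefore zero, and $B'=0$. Thus~(\ref{unit}) is an isomorphism, and
Theorem~\ref{main} is proved. \qed

\subsection{The nonsingular case}\label{nonsing}

If $M$ is nonsingular then $\Oh_\sZ$ has finite homological dimension on
$\Yt\times M$. As in Lemma~\ref{supp}(c), $\nu\colon\sQ\to\sP$ is then an
isomorphism on all of $\Yt\times\Yt$. The factorisation makes $\sQ$ a nonzero
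summand of the structure sheaf of the diagonal, so $\ep$ is an isomorphism.
By~(\ref{kernel}), $\Phi$ is an equivalence. The diagonal has finite
homological dimension, so $\Yt$ is nonsingular. By Lemma~\ref{supp}(b) the
finite map $\Yt\to Y$ is a monomorphism, so $\Yt=Y$. This recovers
\cite[Theorem~1.1]{BKR}.

%=======================================================================
\section{Fibres of dimension at most two}\label{fibres}
%=======================================================================

We turn to Theorem~\ref{two}. The set $Y\setminus\Xo$ has dimension
$\le n-1$. So the condition on fibres holds if $n\le3$, and in general it
implies $\dim Y\times_XY\le n+1$. Thus Theorem~\ref{main} applies. In
Steps~5--7 we continue to assume that $X$ is affine with $\om_X$ trivial.

\Step5
We show that the normalisation map $g\colon\Yt\to Y$ is an isomorphism. Apply
case (ii) of Proposition~\ref{factor} with $W=\Yt$, and write
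$i\colon\Yt\to T=\Yt\times Y$ for the graph of $g$. Since $\Yt$ is Gorenstein
with trivial canonical sheaf, $\pi_2^!\Oh_Y=\Oh_T[n]$. Hence
$i^!\Oh_T[n]=g^!\Oh_Y$, and
\[
 \sExt^n_T(\Oh_\Gamma,\Oh_T)\iso\sHom_Y(g_*\Oh_{\Yt},\Oh_Y),
\]
which is the conductor ideal in $\Oh_{\Yt}$. So the conductor contains an
element of $H^0(\Oh_{\Yt})=S$ with no zeros on $\Xo$. Such an element is a
unit, and therefore $Y=\Yt$.

\Step6
Take $W=W'=Y$. By Lemma~\ref{supp}(b), the cone $C[1]$ of $\ep$ now lies in
$\D^{\le-2}$, and its cohomology in degree $-2$ is $\sC=H^{-1}(\sQ)$. Put
$P(F)=\R\pi_{1*}(C[1]\Ltensor\pi_2^*F)$, so that there are triangles
\begin{equation}\label{tri}
 \Psi\Phi(F)\to F\to P(F)\to\Psi\Phi(F)[1].
\end{equation}
Since $\Psi$ is fully faithful, $P$ kills the image of $\Psi$ and takes
values in $\Ker\Phi$. By adjunction,
\begin{equation}\label{univ}
 \Hom^i(P(F),K)=\Hom^i(F,K)\quad\text{for }K\in\Ker\Phi.
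\end{equation}
On $Y\times_XY$ the map $\pi_1$ is proper with fibres of dimension $\le2$.
Hence $P$ preserves $\D^-(Y)$, and takes $\D^{\le i}$ to $\D^{\le i}$.

Let $K\in\D^-(Y)$ lie in $\Ker\Phi$, and let $K_{\le i}$ be its truncation.
By~(\ref{univ}) the map $K_{\le i}\to K$ factors through $P(K_{\le i})$. As
this object lies in $\D^{\le i}$, its map to $K$ factors in turn through
$K_{\le i}$. So $K_{\le i}$ is a summand of $P(K_{\le i})$, and lies in
$\Ker\Phi$. It follows that the cohomology sheaves of $K$ belong to the class
\[
 \sK=\{\text{coherent sheaves $K$ on $Y$ with }\Phi(K)=0\}.
\]

\Step7
Fix a very ample line bundle $H$ on $Y$. We claim that there is an integer
$k_0$ such that
\begin{equation}\label{van}
 H^i(Y,K\tensor H^k)=0\quad\text{for all }K\in\sK,\ i>0,\ k\ge k_0.
\end{equation}

Any $K\in\sK$ is isomorphic to $P(K)$. Taking cohomology in degree $0$ gives
$K\iso\R^2\pi_{1*}(\sC\tensor\pi_2^*K)$. Choose $a$ such that $\sC$ is a
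quotient of a finite sum of copies of $\pi_1^*H^{-a}\tensor\pi_2^*H^{-a}$ on
$Y\times_XY$. For a proper map with fibres of dimension $\le2$, the second
direct image is right exact and commutes with arbitrary base change. So $K$
is a quotient of a finite sum of copies of
\begin{equation}\label{quot}
 H^{-a}\tensor\tau^*\R^2\tau_*(H^{-a}\tensor K),
\end{equation}
and hence of a finite sum of copies of $H^{-a}$.

The sheaf $K_0=H^0(P(H^{-a}))$ lies in $\sK$ by Step~6. By~(\ref{univ}),
every map $H^{-a}\to K$ factors through $K_0$. We get an exact sequence
\[
 0\to K'\to K_0^{\oplus m}\to K\to0,
\]
in which $K'$ again lies in $\sK$. Choose $k_0$ so that~(\ref{van}) holds for
the single sheaf $K_0$. Then $H^i(K\tensor H^k)\iso H^{i+1}(K'\tensor H^k)$
for $i>0$ and $k\ge k_0$, and~(\ref{van}) follows by descending induction on
$i$.

\Step8
Now let $X$ be quasiprojective. Cover it by finitely many affine open sets on
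which $\om_X$ is trivial. Take $k_0$ large enough that~(\ref{van}) holds over
each of them, and that $\R^i\tau_*(\sR^\vee\tensor H^k)=0$ for $i>0$ and
$k\ge k_0$. Put
\[
 L=\bigoplus_{k=k_0}^{k_0+n}H^{-k},\qquad J=\tau_*(\sR^\vee\tensor L^\vee).
\]
The bundle $L$ generates the derived category of every open subset of $Y$
(Orlov \cite[Theorem~4]{Or}). By~(\ref{GD}), $\Phi(L)\iso\R\sHom_X(J,\Oh_X)$
in $\D(\A)$.

By~(\ref{sym}), duality into $\Oh_X$ interchanges left and right MCM
$\A$-modules, and preserves the locally projective ones. So every MCM module
embeds in a locally projective module with MCM cokernel. The approximation
theorem of Auslander and Buchweitz \cite[Theorem~1.1]{AB} therefore gives an
exact sequence of right $\A$-modules
\[
 0\to J_1\to J_0\to J\to0,
\]
where $J_0$ is MCM and $J_1$ has a finite locally projective resolution.
Dualising it gives a triangle
\[
 \Pi\to\Phi(L)\to N\to\Pi[1],
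\]
where $N$ is an MCM left $\A$-module, and $\Pi$ is a bounded complex of
locally projective modules in degrees $\ge1$. Let $\sT$ be the cone of the
adjoint map $\Psi(\Pi)\to L$. Then $\Phi(\sT)\iso N$.

We claim that $\sV=\sR^\vee\oplus\sT$ is a tilting bundle over each member of
the cover. That is, $\sV$ is a vector bundle, generates the derived category,
and has no higher self-extensions. To check this we may again take $X$
affine.

First, $P(\sT)\iso P(L)$, so~(\ref{tri}) becomes
\begin{equation}\label{triT}
 \Psi(N)\to\sT\to P(L)\to\Psi(N)[1].
\end{equation}
This shows that $\sT\in\D^{\le0}$. By construction, $\sT$ is locally a
bounded complex of vector bundles in degrees $\ge0$. Hence it is a vector
bundle. It is clear that $\sV$ generates, since $L$ does.

Next, $\R\Hom(\sR^\vee,\sR^\vee)=A$ and $\R\Hom(\sR^\vee,\sT)=N$ lie in
degree $0$. So does $\R\Hom(\sT,\sR^\vee)=\R\Hom_S(N,S)$, by~(\ref{GD}) and
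because $N$ is MCM. It follows that
\[
 \R\Hom(\sT,\Psi(N))=\R\Hom(\sT,\sR^\vee)\Ltensor_AN
\]
lies in $\D^{\le0}$. There are no maps from the image of $\Psi$ to
$\Ker\Phi$, so
\[
 \R\Hom(\sT,P(L))=\R\Hom(L,P(L)).
\]
This lies in $\D^{\le0}$ by~(\ref{van}), because $P(L)$ lies in $\D^{\le0}$
and has cohomology sheaves in $\sK$. Now~(\ref{triT}) gives
$\Ext^i(\sT,\sT)=0$ for $i>0$, and the claim follows.

\Step9
Put $\B=\tau_*\sEnd(\sV)$. By the tilting theorem for a scheme projective
over an affine base (see \cite[Theorem~7.6]{HV}), applied over each member of
the cover, the functor
\[
 \R\tau_*\sHom(\sV,-)\colon\D(Y)\lra\D(\B)
\]
is an equivalence. By~(\ref{GD}), $\B\iso\R\sHom_X(\B,\Oh_X)$, so $\B$ is
MCM. The map $\B\to\sEnd_\A(\A\oplus N)$ induced by $\Phi$ is thus a map of
reflexive sheaves. It is an isomorphism over $\Xo$, hence everywhere.

Under this equivalence, $\Phi$ becomes multiplication by the idempotent of
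$\B$ belonging to the summand $\sR^\vee$. This exact functor presents the
category of coherent $\A$-modules as a Serre quotient of that of coherent
$\B$-modules. A Serre quotient induces a Verdier quotient of bounded derived
categories (Miyachi \cite[Theorem~3.2]{Mi}). So $\D(Y)/\Ker\Phi\iso\D(\A)$.

Finally, the following are equivalent:
\begin{equation}\label{tfae}
 \Phi\text{ is an equivalence};\qquad\sK=0;\qquad
 N\text{ is locally projective}.
\end{equation}
If $N$ is locally projective, multiplication by the idempotent is a Morita
equivalence, so $\Phi$ is an equivalence. This in turn implies $\sK=0$.
Suppose that $\sK=0$. By Step~6, applied locally on $X$, the cone of
$\Psi(N)\to\sT$ has its cohomology sheaves in $\sK$, so $\Psi(N)\iso\sT$.
Over an affine open set $\sT$ is a compact object, and $\Psi$ is fully
faithful and preserves direct sums, so $N$ is compact. Thus $N$ has finite
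projective dimension. By~(\ref{sym}), $\Ext^i_A(N,A)=\Ext^i_S(N,S)=0$ for
$i>0$, so $N$ is projective.

Theorem~\ref{two} is proved. \qed

%=======================================================================
\section{Threefolds}
%=======================================================================

In this section $n=3$ and $X$ has canonical singularities.

\paragraph{Proof of Corollary~\ref{crit}}
We may assume that $X$ is affine with $\om_X$ trivial. Since $Y$ is normal,
the general point $y$ of any surface in $Y$ is a nonsingular point of $Y$, so
$\Oh_y$ is perfect. If $\Phi$ is an equivalence, then $\sR^\vee$ is a tilting
bundle by~(\ref{tfae}). So $\Phi$ preserves perfect objects, and
$\Oh_{Z_y}=\Phi(\Oh_y)$ has finite homological dimension.

If $\Phi$ is not an equivalence, take a nonzero $K\in\sK$. By~(\ref{quot}),
$K$ is supported over the finitely many points of $X$ with two dimensional
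fibre. For any closed point $y$, the object $P(\Oh_y)$ is the derived
restriction of $C[1]$ to $Y\times\{y\}$, so lies in $\D^{\le-2}$.
By~(\ref{univ}), $\Ext^i(\Oh_y,K)=0$ for $i<2$. Thus $K$ has depth $\ge2$ at
the closed points of its support, and $\Supp K$ contains a surface $D$
contracted to a point.

Let $y\in D$ be a nonsingular point of $Y$, and suppose that $\Oh_{Z_y}$ has
finite homological dimension. Then the composite~(\ref{fac}) is an
isomorphism for $F=\Oh_y$. So $\Psi(\Oh_{Z_y})$ is a nonzero summand of
$\Oh_y$, and hence equals $\Oh_y$. This gives
$\R\Hom(\Oh_y,K)=\R\Hom(\Oh_{Z_y},\Phi(K))=0$, contradicting $y\in\Supp K$.
\qed

\paragraph{Proof of Corollary~\ref{mma}}
Recall that $E$ is {\em maximal modifying} if it is modifying, and every
reflexive module $E'$ with $\End_S(E\oplus E')$ MCM is a summand of a sum of
copies of $E$. Let $E'=H^0(\sT^\vee)$, with $\sT$ as in Step~8. This is a
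summand of the MCM module $\Hom(\sT,\sR^\vee)$, so is reflexive. Comparing
reflexive modules over $\Xo$ gives
\[
 \End_S(E\oplus E')=\End(\sV^\vee)\quad\text{and}\quad N=\Hom_S(E',E).
\]
The first is MCM by Step~9. So $E'$ is a summand of a sum of copies of $E$,
and $N$ is projective. Now apply Theorem~\ref{two}. \qed

\medskip

When $\Phi$ is an equivalence, the proof of Nakamura's conjecture in
\cite[Section~8]{BKR} can also be adapted to singular $M$. Grothendieck
duality on $Y$ replaces Serre duality on $M$.

\begin{prop}
Suppose that $\Phi$ is an equivalence. Let $Z$ be a $G$-cluster supported on
the orbit of $x\in M$, whose stalk at $x$ is the regular representation of
the stabiliser $G_x$. Then $Z=Z_y$ for some $y\in Y$.
\end{prop}

\begin{pf}
Suppose not, and write $\Oh_Z=\Phi(F)$, where $F\in\D(Y)$ is supported on the
fibre over $\pi(x)$. A nonzero equivariant map $\Oh_Z\to\Oh_{Z'}$ between
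$G$-clusters takes $1$ to a nonzero constant, so forces $Z=Z'$. Hence for all
$y\in Y$,
\[
 \Hom^i(F,\Oh_y)=\Hom^i(\Oh_y,F)=0\quad\text{for }i\le0.
\]
Thus both $F$ and its dual $F'=\R\sHom(F,\om_Y[3])$ lie in $\D^{\le-1}$. The
dual of a sheaf with support of dimension $\le2$ has cohomology in degrees
$\ge-2$. So $F$, being the dual of $F'$, has cohomology in degrees $\ge-1$.
Therefore $F$ is a nonzero sheaf placed in degree $-1$, and
$\chi(F\tensor H^k)<0$ for large $k$.

On the other hand, take $y$ in the fibre. The cluster $Z_y$ is a flat limit
of free orbits, so its stalk at $x$ is also the regular representation of
$G_x$. Hence $\Oh_Z$ and $\Oh_{Z_y}$ have the same composition factors, and
$\chi(F\tensor H^k)=\chi(\Oh_y\tensor H^k)=1$. This is a contradiction.
\end{pf}

%=======================================================================
\section{Examples}\label{examples}
%=======================================================================

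Let $G=\{\pm1\}$ act on $\C^4$. Then $\GHilb\C^4$ is the total space of
$\Oh_{\PP^3}(-2)$, with $\sR=\Oh\oplus\Oh(1)$. The zero section has
discrepancy $1$, and the fibre product has dimension $n+2$. So the bound in
Theorem~\ref{main} cannot be raised.

\subsection{The assumption on the singularities}

Let $D\subset\PP^3$ be a nonsingular surface of even degree $m$, and let
$M\subset\C^4$ be the cone over it. The equation of $M$ and the volume form
of $\C^4$ are invariant, so $\om_M$ has an invariant generator. The variety
$Y$ is the total space of $\Oh_D(-2)$, and adjunction gives
\[
 K_Y=\tau^*K_X+\Bigl(1-\frac m2\Bigr)D.
\]
For $m\ge4$ the vertex of $M$ is not canonical, and the inequality of
Theorem~\ref{main} is strict.

\subsection{The ordinary double point}

For $m=2$ we have $D=\PP^1\times\PP^1$, and $Y$ is a crepant resolution of
$X$. Every subscheme of length two at the origin of $\C^4$ lies in $M$, so
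$\GHilb M$ has a second component $\PP^3$.

Here $\sR=\Oh\oplus\Oh(1,1)$, and $\Phi$ kills the sheaves $\Oh_D(-1,-2)$ and
$\Oh_D(-2,-1)$. Thus the quotient in Theorem~\ref{two} is a proper one. The
bundle $\sR^\vee$ is completed to a tilting bundle by
$\Oh(-1,0)\oplus\Oh(0,-1)$. The corresponding sheaf $N$ is the sum of the
ideals of two planes in $M$, one from each ruling, with suitable actions of
$G$.

%=======================================================================
\end{document}
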